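\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\jg}{\mathfrak{j}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\Wta}{W_{(\tau)}}
\newcommand{\Pta}{\Phi_{(\tau)}}
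\newcommand{\vb}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rk}

\title{Endomorphisms and submodules of principal series representations of Kac-Moody Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert decomposed a family of principal series representations $I_\tau$ of the Iwahori-Hecke algebras attached to Kac-Moody matrices of size $2$, and conjectured that his description holds in every size. We settle this conjecture. The submodules of $I_\tau$ do correspond to the right ideals of $\End(I_\tau)$. However, $\End(I_\tau)$ is in general larger than the group algebra of the $R$-group: it is the crossed product of this group with an enveloping algebra. We deduce an irreducibility criterion for all principal series. Contrary to a statement in the literature, Kato's two conditions do not suffice, already for affine $\mathrm{SL}_3$. We also extend the decomposition to a larger family, which contains the regular characters.
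\end{abstract}

\section{Introduction}

\subsection*{The reductive case}

Consider a split reductive group over a non-Archimedean local field with residue cardinal $q$. Denote by $Y$ its cocharacter lattice, by $\Phi$ its root system and by $W$ its Weyl group. Its Iwahori-Hecke algebra contains $\C[Y]$, and inducing a character $\tau\in T_\C=\Hom(Y,\C^*)$ gives the \textbf{principal series representation} $I_\tau$. Set
\[\Pta=\{\alpha\in\Phi\mid \tau(\alpha^\vee)=1\},\qquad \Psi_\tau=\{\alpha\in\Phi\mid\tau(\alpha^\vee)=q\},\qquad \UC=\{\tau\mid \Psi_\tau=\emptyset\}.\]
The stabilizer of $\tau$ in $W$ is $W_\tau=R_\tau\ltimes\Wta$, where $\Wta$ is the Weyl group of $\Pta$ and $R_\tau$ is the $R$-group. Kato \cite{Kato} proved that $I_\tau$ is irreducible exactly when $\tau\in\UC$ and $R_\tau=\{1\}$.

\subsection*{Principal series in the Kac-Moody case}

Iwahori-Hecke algebras of Kac-Moody groups were constructed in \cite{BKP} and \cite{BGR}. Such an algebra embeds in a Bernstein-Lusztig algebra $\HC\supset\C[Y]$, whose principal series were introduced by H\'ebert in \cite{H1}. The two algebras have the same submodules in $I_\tau$ \cite[Proposition 3.1]{H2}, so we work with $\HC$. The notation above still makes sense, with $\Phi$ the set of real roots. The set $\Pi_\tau$ of simple roots of $\Pta$ may now be linearly dependent, and even infinite.

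In \cite{H2}, H\'ebert decomposes $I_\tau$ in two cases. The first is the regular case $W_\tau=\{1\}$. In the second, $\tau\in\UC$ and the Kac-Moody matrix has size $2$, and he proves the following \cite[Theorem 3]{H2}.
\begin{itemize}
\item[(a)] The submodules of $I_\tau$ correspond bijectively to the right ideals of $\End(I_\tau)$, through $M\mapsto\jg_M=\{\phi\mid\phi(I_\tau)\subset M\}$.
\item[(b)] $\End(I_\tau)\simeq\C[R_\tau]$.
\item[(c)] Let $\Xi$ send a maximal submodule $M$ to the isomorphism class of $I_\tau/M$. Then $\Xi$ is injective exactly when all maximal right ideals of $\End(I_\tau)$ are two-sided, and the irreducible quotients then have dimension $|\Wta||W/W_\tau|$.
\end{itemize}
He conjectures that (a), (b) and (c) hold in every size, and reduces them to a statement on weight vectors \cite[Conjecture 5.16]{H2}. The later paper \cite{H3} asserts this statement, and derives from it (a), (b), (c) and Kato's criterion for all split Kac-Moody groups.

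That statement is false. For affine $\mathrm{SL}_3$ and the trivial character, which satisfies Kato's conditions, the vector
\[\big([H_0,H_1]+[H_1,H_2]+[H_2,H_0]\big)\vb_\tau\]
is a weight vector and generates a proper submodule of $I_\tau$. Here the $H_i$ are the standard generators and $\vb_\tau$ is the canonical generator of $I_\tau$. This is checked by hand in Example~\ref{exSL3}, which can be read right after Section~\ref{secIH}. Thus (b) and Kato's criterion fail, and (a) and (c) need a different proof.

\subsection*{The case where $\tau\in\UC$}

The additional weight vectors come from a positively graded Lie algebra $\pg_\tau$, constructed from $\Pta$ and $Y$, on which $R_\tau$ acts. Call a Coxeter system \textbf{tame} if it has finite rank and its irreducible components are finite or affine Coxeter groups. The infinite dihedral group counts as affine. Dimensions are taken in $\N\cup\{\infty\}$. Our first result settles H\'ebert's conjecture (see Theorem~\ref{thmLie} and Corollary~\ref{corU}).

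\begin{thmi}\label{thm1}
Let the Kac-Moody matrix be arbitrary and let $\tau\in\UC$.
\begin{enumerate}
\item Assertion (a) holds.
\item $\End(I_\tau)\simeq U(\pg_\tau)\rtimes R_\tau$.
\item If $\Wta$ is tame, with infinite components of ranks $k_1,\dots,k_m$, then $\pg_\tau$ is abelian and
\[\dim\pg_\tau=|\Pi_\tau|-\dim\mathrm{span}(\Pi_\tau)+\sum_{j=1}^m(k_j-2).\]
Otherwise $\pg_\tau$ is infinite dimensional, and its abelian subalgebras have dimension at most $\rk Y$. It is a free Lie algebra if $\Wta$ is virtually free.
\item The functor $N\mapsto N(\tau)=\Hom(I_\tau,N)$ induces a bijection between the irreducible representations having the weight $\tau$ and the simple right $\End(I_\tau)$-modules. One has $\dim N=|\Wta||W/W_\tau|\dim N(\tau)$.
\item Assertion (c) holds. Moreover $\Xi$ is injective if and only if $\End(I_\tau)$ is commutative.
\end{enumerate}
\end{thmi}

We deduce the irreducibility criterion, with no assumption on $\tau$ (see Theorem~\ref{thmKato}).

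\begin{thmi}\label{thm2}
Let $\tau\in T_\C$. Then $I_\tau$ is irreducible if and only if:
\begin{enumerate}
\item $\tau\in\UC$,
\item $R_\tau=\{1\}$,
\item $\Pi_\tau$ is linearly independent, and every irreducible component of $\Wta$ is finite or infinite dihedral.
\end{enumerate}
\end{thmi}

The third condition is automatic for reductive groups and in size $2$, the cases treated in \cite{Kato} and \cite{H1}.

\subsection*{Characters outside $\UC$}

Let $\VC$ be the set of $\tau$ such that $\Wta$ stabilizes $\Psi_\tau\cap\Phi_+$. It contains $\UC$. It contains every $\tau$ with $\Pta=\emptyset$, hence the regular characters. It also contains the dominant characters, for which $|\tau(\alpha^\vee)|\geq1$ for all $\alpha\in\Phi_+$.

For $w\in W$, let $\Sigma_\tau(w)$ be the finite set of roots of $\Psi_\tau$ whose sign is changed by $w$, and put $\nu(w)=|\Sigma_\tau(w)|$. Let $U(\pg_\tau)\rtimes_\nu R_\tau$ be the space $\bigoplus_{r\in R_\tau}U(\pg_\tau)e_r$ with the product
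\begin{equation}\label{eqProduct}
(xe_r)(ye_{r'})=\begin{cases}x\,r(y)\,e_{rr'}&\text{if }\nu(rr')=\nu(r)+\nu(r'),\\0&\text{otherwise.}\end{cases}
\end{equation}
The next result gathers Theorems~\ref{thmEnd}, \ref{thmIrr} and~\ref{thmSub}.

\begin{thmi}\label{thm3}
Let $\tau\in\VC$.
\begin{enumerate}
\item $\End(I_\tau)\simeq U(\pg_\tau)\rtimes_\nu R_\tau$.
\item The irreducible representations having the weight $\tau$ correspond bijectively to the simple right $\End(I_\tau)$-modules, and the maximal submodules of $I_\tau$ to the maximal right ideals.
\item Suppose that $W_\tau$ fixes $\Psi_\tau$ pointwise. Then the submodules of $I_\tau$ correspond bijectively to the increasing maps from $\PC_\tau=\{\Sigma_\tau(w)\mid w\in W\}$ to the set of right ideals of $\End(I_\tau)$, both sets being ordered by inclusion.
\end{enumerate}
\end{thmi}

Point (3) covers both cases of \cite{H2}. For $\tau\in\UC$ the poset $\PC_\tau$ is a point, and for regular $\tau$ the submodules correspond to the upper sets of $\PC_\tau$. For $\tau\notin\VC$ we prove that $I_\tau$ is reducible, but we do not decompose it.

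\paragraph{Methods and earlier work}
We reduce to the nil-Hecke ring of Kostant and Kumar \cite{KK}, by a localization modelled on Lusztig's \cite{Lu}. For $\tau\in\UC$, close forms of the local ring and of its basis appear in \cite{H2,H3}, following Reeder \cite{Re}. The ideal $J$ and the freeness in Lemma~\ref{lemFree} go back to work of Kac and Peterson on the cohomology of Kac-Moody groups (see \cite{Kac}). The Hopf algebra $U(\pg_\tau)$ is an algebraic version of the one arising there; see \cite{Ki,LXZ}, and \cite{ZJ,ZG} for computations in indefinite type. In affine type it is essentially the Fomin-Stanley algebra of Peterson and Lam \cite{Lam}. Our main step is Proposition~\ref{propExact}, which says that taking weight vectors is exact on a suitable category. It takes the place of \cite[Conjecture 5.16]{H2}.

\paragraph{Frameworks}
We allow arbitrary nonzero complex parameters $\sigma_s,\sigma'_s$, so almost split groups are included. The sets $\Pta$ and $\Psi_\tau$ are then defined as in Subsection~\ref{subR}, and the three theorems hold as stated. The assumption $|\sigma_s|,|\sigma'_s|>1$ of \cite[Section 5]{H2} is not needed.

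\medskip

Section~\ref{secIH} fixes the notation. Section~\ref{secWeighted} describes the operators between generalized weight spaces. Section~\ref{secNil} deals with nil-Hecke rings and with the Lie algebra. Section~\ref{secMain} proves the three theorems and ends with examples.

\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Root generating systems}

A \textbf{Kac-Moody matrix} is an integer matrix $(a_{s,t})_{s,t\in S}$ with diagonal entries $2$ and nonpositive other entries, such that $a_{s,t}=0$ implies $a_{t,s}=0$. Its Weyl group is the Coxeter group on $S$ in which $st$ has order $2,3,4,6,\infty$ when $a_{s,t}a_{t,s}$ is $0,1,2,3,\geq4$ respectively.

We fix such a matrix with $S$ finite, and write $W$ for its Weyl group and $\ell$ for the length. We also fix a lattice $Y$ and linearly independent families $(\alpha_s^\vee)$ in $Y$ and $(\alpha_s)$ in $\Hom(Y,\Z)$, with $\alpha_t(\alpha_s^\vee)=a_{s,t}$. The group $W$ acts on $Y$ by $s\lambda=\lambda-\alpha_s(\lambda)\alpha_s^\vee$.

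Let $\Phi=\Phi_+\sqcup\Phi_-$ be the set of real roots. Each $\alpha\in\Phi$ has a coroot $\alpha^\vee$ and a reflection $r_\alpha$. Put $\Inv(w)=\Phi_+\cap w^{-1}\Phi_-$. If $w=s_1\cdots s_k$ is reduced, then $\Inv(w)$ consists of the $k$ distinct roots $s_k\cdots s_{i+1}\alpha_{s_i}$. For $\alpha\in\Phi_+$, one has $\ell(wr_\alpha)>\ell(w)$ if and only if $w\alpha\in\Phi_+$ (see \cite[1.3]{Ku}).

\subsection{The Bernstein-Lusztig algebra}

Choose $\sigma_s,\sigma'_s\in\C^*$, depending only on the conjugacy class of $s\in S$, with $\sigma_s=\sigma_s'$ when $\alpha_s(Y)=\Z$. The \textbf{split case} is $\sigma_s=\sigma'_s=\sqrt q$. Write $Z^\lambda$, $\lambda\in Y$, for the basis of $\C[Y]$, and $\theta\mapsto{}^w\theta$ for the action of $W$ on the fraction field $\C(Y)$. For $\alpha\in W\alpha_s$, set
\[\zeta_\alpha=\frac{(1-\sigma_s\sigma_s'Z^{-\alpha^\vee})(1+\sigma_s\sigma_s'^{-1}Z^{-\alpha^\vee})}{1-Z^{-2\alpha^\vee}}=\frac{n_\alpha}{d_\alpha},\]
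where $n_\alpha$ and $d_\alpha$ are coprime polynomials in $Z^{-\alpha^\vee}$ with constant term $1$. Then ${}^wn_\alpha=n_{w\alpha}$ and ${}^wd_\alpha=d_{w\alpha}$. We abbreviate the index $\alpha_s$ to $s$.

Let $\HC_W=\bigoplus_w\C H_w$ be the Hecke algebra of $W$, with $(H_s-\sigma_s)(H_s+\sigma_s^{-1})=0$, and put $B_s=\sigma_sH_s-\sigma_s^2$. By \cite{H1}, the space $\KC=\bigoplus_wH_w\C(Y)$ is an algebra containing $\HC_W$ and $\C(Y)$, in which
\begin{equation}\label{eqBL}
\theta B_s=B_s\,{}^s\theta+({}^s\theta-\theta)\zeta_s\qquad(\theta\in\C(Y)).
\end{equation}
The \textbf{Bernstein-Lusztig algebra} is the subalgebra $\HC=\bigoplus_wH_w\C[Y]$. Choose a reduced word $s_1\cdots s_k$ for each $w$ and put $B_w=B_{s_1}\cdots B_{s_k}$. The $B_w$ form a basis of $\HC$ as a right $\C[Y]$-module.

\begin{lemma}[see \cite{Lu} for finite $W$]
The map $s\mapsto(B_s+\zeta_s)\zeta_s^{-1}$ extends to an embedding of $W$ in $\KC^\times$. Identifying $W$ with its image, we have
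\[\KC=\bigoplus_{w\in W}w\,\C(Y),\qquad \theta w=w\,{}^{w^{-1}}\theta,\qquad B_s=(s-1)\zeta_s.\]
\end{lemma}

\begin{proof}
The elements $F_s=B_s+\zeta_s$ satisfy the braid relations, $\theta F_s=F_s\,{}^s\theta$ and $F_s^2=\zeta_s\,{}^s\zeta_s$, by \cite[Lemmas 4.3 and 4.14]{H1}. Hence $F_s\zeta_s^{-1}$ is an involution. The product of these involutions along a reduced word for $w$ is $F_{s_1}\cdots F_{s_k}\prod_{\alpha\in\Inv(w)}\zeta_\alpha^{-1}$, which depends only on $w$. These products form a basis, by triangularity with respect to $(H_w)$.
\end{proof}

The \textbf{support} of $h=\sum w\theta_w\in\KC$ is $\{w\mid\theta_w\neq0\}$. We say that $h$ has \textbf{leading term} $w\theta$ if $h-w\theta$ is supported on elements of length less than $\ell(w)$. Thus $B_w$ has leading term $w\zeta_w$, where $\zeta_w=\prod_{\alpha\in\Inv(w)}\zeta_\alpha$.

\subsection{Principal series representations}

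For $\tau\in T_\C$, let $\mg_\tau\subset\C[Y]$ be the corresponding maximal ideal and let $\OC_\tau\subset\C(Y)$ be the local ring at $\tau$. For an $\HC$-module $M$, let $M(\tau)$ be the set of vectors killed by $\mg_\tau$, and $M(\tau,\gen)$ the set of vectors killed by some power of $\mg_\tau$. The latter is an $\OC_\tau$-module. We call $\tau$ a \textbf{weight} of $M$ if $M(\tau)\ne0$, and we call $M$ \textbf{weighted} if $M=\bigoplus_\tau M(\tau,\gen)$. The functor $M\mapsto M(\tau,\gen)$ is exact on weighted modules.

Set $I_\tau=\HC/\HC\mg_\tau$ and let $\vb_\tau$ be the class of $1$. Evaluation at $\vb_\tau$ identifies $\Hom(I_\tau,M)$ with $M(\tau)$, which is therefore a right $\End(I_\tau)$-module.

\subsection{The group $\Wta$ and the $R$-group}\label{subR}

Set
\[\Pta=\{\alpha\in\Phi\mid d_\alpha(\tau)=0\},\qquad\Psi_\tau=\{\alpha\in\Phi\mid n_\alpha(\tau)=0\},\qquad\Wta=\langle r_\alpha\mid\alpha\in\Pta\rangle.\]
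In the split case these are the objects of the introduction. We define $\UC$, $\VC$, $\Sigma_\tau$, $\nu$ and $\PC_\tau$ from them as before. The sets $\Pta$ and $\Psi_\tau$ are disjoint, and $w\in W$ maps them to $\Phi_{(w\tau)}$ and $\Psi_{w\tau}$. The polynomial $d_\alpha$ divides $1-Z^{-2\alpha^\vee}$, and it divides $1-Z^{-\alpha^\vee}$ unless $\alpha(Y)=2\Z$. Hence $\Pta=-\Pta$ and $\Wta\subset W_\tau$.

Let $\Pi_\tau=\{\beta\in\Pta\mid\Inv(r_\beta)\cap\Pta=\{\beta\}\}$. We use the following standard facts on reflection subgroups (\cite{De}, \cite{Dy}, \cite[5.7]{MP}). The matrix $(\gamma(\beta^\vee))_{\beta,\gamma\in\Pi_\tau}$ is a possibly infinite Kac-Moody matrix. Its Weyl group is $\Wta$, with simple reflections $r_\beta$, $\beta\in\Pi_\tau$, and reflections $r_\alpha$, $\alpha\in\Pta$. If $v=r_{\beta_1}\cdots r_{\beta_k}$ is reduced in $\Wta$, then $\Inv(v)\cap\Pta$ consists of the $k$ distinct roots $r_{\beta_k}\cdots r_{\beta_{i+1}}\beta_i$. We write $<_\tau$ for the Bruhat order of $\Wta$.

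Let $W^\tau=\{w\in W\mid\Inv(w)\cap\Pta=\emptyset\}$. The \textbf{$R$-group} is $R_\tau=W^\tau\cap W_\tau$.

\begin{lemma}[see {\cite[5.1]{H2}}]\label{lemCosets}
The product $W^\tau\times\Wta\to W$ is bijective. If $w\in W^\tau$, then $w\Pi_\tau=\Pi_{w\tau}$, and $v'<_\tau v$ implies $\ell(wv')<\ell(wv)$.
\end{lemma}

\begin{proof}
An element of minimal length in a coset $w\Wta$ lies in $W^\tau$. A coset contains only one element of $W^\tau$, because no $v\neq1$ in $\Wta$ preserves $\Pta\cap\Phi_+$. An element $w\in W^\tau$ maps $\Pta$ onto $\Phi_{(w\tau)}$ preserving signs, so $w\Pi_\tau=\Pi_{w\tau}$. For the last claim we may assume that $v=v'r_\alpha$, with $\alpha\in\Pta\cap\Phi_+$ and $v'\alpha\in\Phi_+$. Then $wv'\alpha\in\Phi_+$, as required.
\end{proof}

\section{Weighted representations}\label{secWeighted}

In this section we cut a localization of $\HC$ into blocks, which map one generalized weight space to another. We then give bases of these blocks for characters in $\VC$.

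\subsection{Localization}

Set $\HC_\tau=\bigoplus_wB_w\OC_\tau\subset\KC$. Since $\HC_\tau=\HC\otimes_{\C[Y]}\OC_\tau$, a vector $hx\in M$ is defined for every $\HC$-module $M$, $h\in\HC_\tau$ and $x\in M(\tau,\gen)$. For $\tau'\in W\tau$, let $W(\tau',\tau)=\{w\mid w\tau=\tau'\}$, and let $\HC_{\tau',\tau}$ be the set of elements of $\HC_\tau$ supported on $W(\tau',\tau)$.

\begin{lemma}\label{lemBlocks}
\begin{enumerate}
\item $\HC_\tau=\bigoplus_{\tau'\in W\tau}\HC_{\tau',\tau}$ and $\HC_{\tau'',\tau'}\HC_{\tau',\tau}\subset\HC_{\tau'',\tau}$.
\item If $h\in\HC_{\tau',\tau}$ and $x\in M(\tau,\gen)$, then $hx\in M(\tau',\gen)$, and $h'(hx)=(h'h)x$ for all $h'\in\HC_{\tau'}$.
\item Suppose that for each $w\in W(\tau',\tau)$ we are given $b_w\in\HC_{\tau',\tau}$ with leading term in $w\zeta_w\OC_\tau^\times$. Then $(b_w)$ is a basis of the right $\OC_\tau$-module $\HC_{\tau',\tau}$.
\end{enumerate}
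\end{lemma}

\begin{proof}
Let $h\in\HC_\tau$ have support $X$. Let $\theta\in\C[Y]$ and let $\mu$ be left multiplication by $\theta$. It preserves $\HC_\tau$ and is right $\C(Y)$-linear. On $w\C(Y)$ it is the scalar $\theta_w={}^{w^{-1}}\theta$, and $\theta_w(\tau)=\theta(w\tau)$. In particular
\begin{equation}\label{eqCH}
\prod_{w\in X}(\mu-\theta_w)\,h=0,
\end{equation}
where scalars act on the right.

(1) Choose $\theta$ injective on $X\tau$. The polynomials $T-\theta_w$ and $T-\theta_{w'}$ are comaximal in $\OC_\tau[T]$ whenever $w,w'\in X$ and $w\tau\ne w'\tau$. By the Chinese remainder theorem, the part of $h$ supported on $W(\tau',\tau)$ equals $e(\mu)h$ for some $e\in\OC_\tau[T]$. So it lies in $\HC_\tau$, which gives the direct sum.

Now let $h\in\HC_{\tau',\tau}$ and take any $\theta$ with $\theta(\tau')\neq0$. The polynomial in \eqref{eqCH} has invertible constant term, so $\theta^{-1}h\in\HC_{\tau',\tau}$. Hence $\HC_{\tau'}h\subset\HC_\tau$, and the inclusion follows by considering supports.

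(2) Let $\theta\in\mg_{\tau'}$ and $Q=\sum_{j\ge0}\theta^jh\OC_\tau$. By \eqref{eqCH}, $\theta^{|X|}Q\subset Q\mg_\tau$. Iterating, we see that a power of $\theta$ kills $hx$. As $\mg_{\tau'}$ is finitely generated, $hx\in M(\tau',\gen)$. Associativity is clear for $h'\in\HC$. It holds for $h'=\theta^{-1}$ with $\theta(\tau')\ne0$, because $\theta$ is injective on $M(\tau',\gen)$. The general case follows.

(3) Let $h=\sum B_wa_w\in\HC_{\tau',\tau}$. If $w$ has maximal length among those with $a_w\ne0$, then the coefficient of $w$ in $h$ is $\zeta_wa_w$, so $w\in W(\tau',\tau)$. Subtracting multiples of the corresponding $b_w$ lowers this maximal length. Thus the $b_w$ span. Their leading terms show that they are independent.
\end{proof}

Consequently $I_\tau=\HC_\tau/\HC_\tau\mg_\tau$ is weighted, with
\begin{equation}\label{eqGen}
I_\tau(\tau',\gen)=\HC_{\tau',\tau}/\HC_{\tau',\tau}\mg_\tau.
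\end{equation}
Its submodules are the sums $\bigoplus_{\tau'}M_{\tau'}$ of subspaces $M_{\tau'}\subset I_\tau(\tau',\gen)$ such that $\HC_{\tau'',\tau'}M_{\tau'}\subset M_{\tau''}$ for all $\tau',\tau''$.

\subsection{Intertwining elements}

For $w\in W$, set
\[p_{w,\tau}=\prod_{\alpha\in\Inv(w)\cap\Psi_\tau}n_\alpha,\qquad f_{w,\tau}=w\,p_{w,\tau}.\]

\begin{lemma}\label{lemf}
One has $f_{w,\tau}\in\HC_{w\tau,\tau}$ and $f_{w,\tau}\vb_\tau\in I_\tau(w\tau)$. For $u,w\in W$,
\begin{equation}\label{eqff}
f_{w,u\tau}\,f_{u,\tau}=f_{wu,\tau}\prod_{\alpha\in\Sigma_\tau(u)\setminus\Sigma_\tau(wu)}n_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
We have $sn_s=B_sd_s+n_s\in\HC$. Multiplying along a reduced word gives $w\prod_{\alpha\in\Inv(w)}n_\alpha\in\HC$. Since $n_\alpha\in\OC_\tau^\times$ for $\alpha\notin\Psi_\tau$, we get $f_{w,\tau}\in\HC_{w\tau,\tau}$. The second claim follows from $\theta f_{w,\tau}=f_{w,\tau}\,{}^{w^{-1}}\theta$.

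The left side of \eqref{eqff} is $wu\prod_{\alpha\in\Psi_\tau}n_\alpha^{k_\alpha}$, where $k_\alpha$ counts the passages from $+$ to $-$ in the signs of $(\alpha,u\alpha,wu\alpha)$. For the signs $(+,-,+)$ and $(-,+,-)$, $k_\alpha$ exceeds the exponent of $n_\alpha$ in $p_{wu,\tau}$ by one. In the other cases the two exponents agree.
\end{proof}

\subsection{Bases for $\tau\in\VC$}

Note that $\tau\in\VC$ if and only if $\Inv(v)\cap\Psi_\tau=\emptyset$ for all $v\in\Wta$. For $\beta\in\Pi_\tau$, put $D_\beta=(1-r_\beta)d_\beta^{-1}$. For $v\in\Wta$, let $D_v$ be the product of the $D_\beta$ along a chosen reduced word for $v$ in $\Wta$.

\begin{lemma}\label{lemD}
If $\tau\in\VC$, then $D_\beta\in\HC_{\tau,\tau}$ for all $\beta\in\Pi_\tau$.
\end{lemma}

\begin{proof}
Since $\beta\in\Inv(r_\beta)$, we can write $r_\beta=u'su$ with $s\in S$, $u\beta=\alpha_s$ and $\ell(r_\beta)=\ell(u')+1+\ell(u)$. Then $u'=u^{-1}$. Put $\tau'=u\tau$. As $\alpha_s\in\Phi_{(\tau')}$, we have $s\tau'=\tau'$ and $n_s(\tau')\neq0$. Therefore
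\[(1-s)d_s^{-1}=-B_sn_s^{-1}\in\HC_{\tau',\tau'}.\]
The sets $\Inv(u)$ and $(su)^{-1}\Inv(u^{-1})$ lie in $\Inv(r_\beta)$, so they do not meet $\Psi_\tau$. Thus $p_{u,\tau}=p_{u^{-1},\tau'}=1$, and Lemma~\ref{lemf} gives $u\in\HC_{\tau',\tau}$ and $u^{-1}\in\HC_{\tau,\tau'}$. It remains to note that $D_\beta=u^{-1}(1-s)d_s^{-1}u$.
\end{proof}

\begin{proposition}\label{propBasis}
Let $\tau\in\VC$ and $\tau'\in\VC\cap W\tau$.
\begin{enumerate}
\item The elements $f_{w,\tau}D_v$, for $w\in W^\tau\cap W(\tau',\tau)$ and $v\in\Wta$, form a basis of the right $\OC_\tau$-module $\HC_{\tau',\tau}$.
\item $\DC_\tau=\bigoplus_{v\in\Wta}D_v\OC_\tau$ is a ring. For $w$ as in (1) and $h\in\DC_\tau$, one has $w\DC_\tau w^{-1}=\DC_{\tau'}$ and $f_{w,\tau}h=(whw^{-1})f_{w,\tau}$.
\item $I_\tau(\tau',\gen)=\bigoplus_w\DC_{\tau'}f_{w,\tau}\vb_\tau$, for $w$ as in (1). The annihilator of $f_{w,\tau}\vb_\tau$ in $\DC_{\tau'}$ is $\DC_{\tau'}\mg_{\tau'}$.
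\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $\Wta$ stabilizes $\Psi_\tau\cap\Phi_+$ and $w^{-1}(\Psi_{\tau'}\cap\Phi_+)$, hence also their difference $\Inv(w)\cap\Psi_\tau$. So $p_{w,\tau}$ is $\Wta$-invariant and $\Inv(wv)\cap\Psi_\tau=\Inv(w)\cap\Psi_\tau$. As $w\in W^\tau$, we also have $\Inv(wv)\cap\Pta=\Inv(v)\cap\Pta$.

The element $D_v$ is supported on $\{v'\leq_\tau v\}$. By Lemma~\ref{lemCosets}, $f_{w,\tau}D_v$ therefore has leading term
\[\pm\, wv\;p_{w,\tau}\prod_{\alpha\in\Inv(v)\cap\Pta}d_\alpha^{-1}\ \in\ wv\,\zeta_{wv}\OC_\tau^\times.\]
It lies in $\HC_{\tau',\tau}$ by Lemmas~\ref{lemf} and~\ref{lemD}. We conclude by Lemma~\ref{lemBlocks}~(3).

(2) By (1), $\DC_\tau$ is the set of elements of the ring $\HC_{\tau,\tau}$ supported on $\Wta$. So it is a ring, generated by $\OC_\tau$ and the $D_\beta$. The other claims follow from $w\Pi_\tau=\Pi_{\tau'}$ and from the invariance of $p_{w,\tau}$.

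(3) This follows from (1), (2) and \eqref{eqGen}.
\end{proof}

\section{Modules over nil-Hecke rings}\label{secNil}

In this section $V$ is a finite dimensional complex vector space. We are given $\beta_s\in V^*$ and $\beta_s^\vee\in V$, for $s$ in a possibly infinite set $S_0$, such that $(\beta_t(\beta_s^\vee))$ is a Kac-Moody matrix. Its Weyl group $W_0$ acts on $V$ by $s\lambda=\lambda-\beta_s(\lambda)\beta_s^\vee$, and $\ell$ denotes the length of $W_0$. We assume neither linear independence nor faithfulness.

We first construct a Lie algebra $\pg$. We then show that it governs a category of modules over the nil-Hecke ring, and finally we study its structure.

\subsection{The Lie algebra $\pg$}

Let $P$ be the symmetric algebra of $V$ and $F$ its fraction field. In the skew group algebra $F_{W_0}=\bigoplus_{w\in W_0}wF$, put $\delta_s=(1-s)(\beta_s^\vee)^{-1}$. These elements have square zero and satisfy the braid relations; this is the classical rank $2$ computation (see \cite{KK}). So $\delta_w$ is defined for $w\in W_0$. For $f\in P$,
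\begin{equation}\label{eqNil}
f\delta_s=\delta_s\,s(f)+\partial_s(f),\qquad\text{where }\partial_s(f)=\frac{f-s(f)}{\beta_s^\vee}\in P.
\end{equation}
The \textbf{nil-Hecke ring} is $\NC=\bigoplus_w\delta_wP$. It contains $W_0$, since $s=1-\delta_s\beta_s^\vee$.

Let $L=\NC/\NC V$. We identify it with the subalgebra $\bigoplus_w\C\delta_w$ of $\NC$ and grade it by the length, so that $VL_n\subset L_{n-1}$. For an $\NC$-module $M$, write $M^V=\{x\in M\mid Vx=0\}$. Then $M^V=\Hom_\NC(L,M)$. In particular
\[E=E(W_0,V)=L^V\]
is a graded subalgebra of $L$, opposite to $\End_\NC(L)$.

\begin{proposition}\label{propHopf}
The space $L$ is a graded coalgebra, and $E$ is a Hopf algebra for the induced coproduct. One has $E=U(\pg)$, where $\pg=\bigoplus_{n\geq1}\pg_n$ is the Lie algebra of primitive elements of $E$. Moreover $\pg_1=\{\sum a_s\delta_s\mid\sum a_s\beta_s=0\}$, and for $n\geq2$, $\pg_n$ is the space of all primitive elements of $L_n$.
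\end{proposition}

\begin{proof}
We use the coproduct of \cite{KK}. Form $F_{W_0}\otimes_FF_{W_0}$ using the right $F$-structure of both factors, so that left multiplication on each factor is well defined. Put $\Delta(wf)=w\otimes wf$ and $\varepsilon(wf)=f$. This is a cocommutative coalgebra over $F$, and
\begin{equation}\label{eqTak}
\Delta(fh)=(f\otimes1)\Delta(h)=(1\otimes f)\Delta(h)\qquad(f\in F).
\end{equation}
By \eqref{eqTak}, $(a\otimes b)\Delta(h')$ depends only on the class of $a\otimes b$ in the tensor product over $F$. The identity $\Delta(hh')=\Delta(h)\Delta(h')$ therefore makes sense, and it holds because it does for $h=wf$.

Since $\Delta(\delta_s)=\delta_s\otimes1+s\otimes\delta_s$, we get $\Delta(\NC)\subset\NC\otimes_P\NC$. Also $\varepsilon(\delta_w)=0$ for $w\ne1$. Both maps are homogeneous when $W_0$ has degree $0$ and $V$ has degree $-1$. Reducing modulo $V$ on the right makes $L$ a graded cocommutative coalgebra, in which \eqref{eqTak} holds for $f\in P$.

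For $y\in E$, \eqref{eqTak} gives $\Delta(y)\in(E\otimes L)\cap(L\otimes E)=E\otimes E$. As $\NC V$ kills $E$, the identity $\Delta(xy)=\Delta(x)\Delta(y)$ descends to $E\otimes E$ for $x,y\in E$. Thus $E$ is a connected graded cocommutative bialgebra over $\C$. By the Milnor-Moore theorem \cite{MM}, it is the enveloping algebra of its primitive elements.

The formula for $\pg_1$ follows from $\lambda\delta_s=\beta_s(\lambda)$ in $L$, for $\lambda\in V$. If $x\in L_n$ is primitive, then \eqref{eqTak} gives $\lambda x\otimes1=1\otimes\lambda x$. For $n\geq2$ this forces $\lambda x=0$.
\end{proof}

\subsection{An equivalence of categories}

By \eqref{eqNil}, $P\simeq\NC/\sum_s\delta_s\NC$ is a graded right $\NC$-module on which $\delta_s$ acts by $\partial_s$. Its submodules are the ideals stable under all the $\partial_s$. Let $J$ be the largest submodule contained in $VP$. It is homogeneous, and $C=P/J$ has no nonzero proper graded submodule. The ideal $J$ is $W_0$-stable, so \eqref{eqNil} gives $J\NC\subset\NC J$. In particular $JL=0$.

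\begin{lemma}\label{lemFree}
The graded dual $\Lambda=\bigoplus_nL_n^*$ is a graded free $C$-module, and $\Ext^1_C(\C,L)=0$. If $S_0$ is finite, the Hilbert series satisfy
\begin{equation}\label{eqHilb}
\sum_{w\in W_0}t^{\ell(w)}=C(t)E(t)=C(t)\prod_{n\geq1}(1-t^n)^{-\dim\pg_n}.
\end{equation}
\end{lemma}

\begin{proof}
The space $\Lambda$ is a right $\NC$-module killed by $J$, on which the $\delta_s$ lower the degree. Let $\Lambda^{(k)}$ be the $P$-submodule generated by the elements of degree at most $k$. It is an $\NC$-submodule, by \eqref{eqNil}. The quotient $\Lambda^{(k)}/\Lambda^{(k-1)}$ is generated by elements of degree $k$ which are killed by $J$ and by all the $\delta_s$. It is thus a sum of shifted copies of the graded simple module $C$, hence a direct sum of such copies. So $\Lambda$ is free.

Let $Q_\bullet$ be a resolution of $\C$ by finitely generated graded free $C$-modules. The graded dual of $\Hom_C(Q_\bullet,L)$ is $Q_\bullet\otimes_C\Lambda$, which is exact in positive degrees. Hence $\Ext^1_C(\C,L)=0$. Finally $\Lambda/\Lambda V$ is the graded dual of $E$. Together with the Poincar\'e-Birkhoff-Witt theorem, this gives \eqref{eqHilb}.
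\end{proof}

Let $\CC$ be the category of left $\NC$-modules which are killed by $J$ and on which $V$ acts locally nilpotently. It contains $L$ and is closed under submodules, quotients and direct sums.

\begin{proposition}\label{propExact}
The functor $M\mapsto M^V$ is exact on $\CC$. It is an equivalence from $\CC$ to the category of left $E$-modules, with inverse $X\mapsto L\otimes_EX$.
\end{proposition}

\begin{proof}
Let $M\to M'$ be a surjection in $\CC$. Let $x'\in M'^V$ and let $x\in M$ lift $x'$. Then $x$ is killed by $\mathfrak a=J+V^kP$ for some $k\geq 1$. The module $\NC/\NC\mathfrak a$ is killed by $J$, because $J\NC\subset\NC J$. Since $\NC$ is free as a right $P$-module, the kernel $K$ of $\NC/\NC\mathfrak a\to L$ has a finite filtration with quotients isomorphic to $L$. By Lemma~\ref{lemFree}, $\Ext^1_C(\C,K)=0$.

Hence $1\in L^V$ lifts to $(\NC/\NC\mathfrak a)^V$. In other words, there is $h\in1+\NC V$ with $Vh\subset\NC\mathfrak a$. Then $hx$ lies in $M^V$ and maps to $hx'=x'$. This proves exactness.

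Moreover $M^V\ne0$ whenever $M\neq0$. So $L$ is a finitely generated projective generator of $\CC$, and the equivalence follows from Morita theory.
\end{proof}

\begin{lemma}\label{lemDim}
\begin{enumerate}
\item If $W_0$ is finite, then $E=\C$.
\item Suppose that some $\lambda\in V$ satisfies $\beta_s(\lambda)>0$ for all $s$. Then $\dim M=|W_0|\dim M^V$ for all nonzero $M\in\CC$. If $W_0$ is infinite, then $C_k\ne0$ for all $k\geq0$.
\item If $W_0$ is infinite dihedral and its two forms $\beta_s$ are independent, then $E=\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite dimensional enveloping algebra equals $\C$.

(2) For finite $W_0$, use (1) and Proposition~\ref{propExact}. Suppose that $W_0$ is infinite. For a reduced word $w=s_1\cdots s_k$, \eqref{eqNil} gives in $L$
\[\lambda\delta_w=\sum_{i=1}^k(s_1\cdots s_{i-1}\beta_{s_i})(\lambda)\ \delta_{s_1}\cdots\widehat{\delta_{s_i}}\cdots\delta_{s_k}.\]
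Each $s_1\cdots s_{i-1}\beta_{s_i}$ is a nonzero nonnegative combination of the $\beta_s$, so the coefficients are positive. Each product is $0$ or some $\delta_{w'}$, and the first one is nonzero. By induction $\lambda^k\delta_w$ is a positive number. Thus $\lambda^k\notin J$ for every $k$.

If $M\in\CC$ is nonzero, its annihilator in $P$ lies in $VP$. It is stable under $W_0$, hence under the $\partial_s$ by \eqref{eqNil}, so it equals $J$. Therefore $\lambda$ is locally nilpotent but not nilpotent on $M$, and $\dim M=\infty$.

(3) By (2) and \eqref{eqHilb}, $\sum_{k\leq n}\dim E_k\leq\dim L_n\leq2$ for all $n$. So $E$ is finite dimensional, and $E=\C$ as in (1).
\end{proof}

\subsection{Structure of $\pg$}

The next result is an algebraic analogue of the comparison between the classifying spaces of a Kac-Moody group and of the normalizer of its torus \cite{Ki}.

\begin{proposition}\label{propHomology}
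For $M\in\CC$ and $i\geq0$, one has $H_i(\pg,M^V)\simeq H_i(W_0,M)$. These spaces vanish for $i>\dim V$.
\end{proposition}

\begin{proof}
Call $T\subset S_0$ spherical if $W_T=\langle T\rangle$ is finite. The matrix $(\beta_t(\beta_s^\vee))_{s,t\in T}$ is then invertible, so $|T|\leq\dim V$. The Davis complex, which is the order complex of the poset of cosets $wW_T$ with $T$ spherical, is contractible. This is \cite[Theorem 8.2.13]{Da} for finite $S_0$, and the general case follows by a direct limit. Its chain complex is a projective resolution of $\C$ over $\C[W_0]$. So $H_*(W_0,M)$ is the homology of a complex whose term of degree $i$ is
\[\bigoplus_{T_0\subsetneq\dots\subsetneq T_i\text{ spherical}}M\Big/\sum_{s\in T_0}(1-s)M.\]
This proves the vanishing.

Take $M=L$. From $1-s=\delta_s\beta_s^\vee$ and $(1-s)\delta_s=2\delta_s$ we get $(1-s)L=\delta_sL$. Put $D(w)=\{s\in S_0\mid\ell(sw)<\ell(w)\}$, which is spherical. The summand indexed by $T_0\subsetneq\dots\subsetneq T_i$ has for basis the $\delta_w$ with $D(w)\cap T_0=\emptyset$. The complex is therefore the direct sum over $w\in W_0$ of the relative chain complexes of pairs $(K,K_w)$. Here $K$ is the order complex of all spherical subsets, and $K_w$ is that of the spherical subsets meeting $D(w)$.

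The complex $K$ is a cone and $K_1$ is empty. For $w\ne1$, the inclusions $T\supset T\cap D(w)\subset D(w)$ contract $K_w$. Hence $H_0(W_0,L)=L/L_{>0}=\C$, and $H_i(W_0,L)=0$ for $i>0$.

Now let $Q_\bullet$ be a free resolution of the $E$-module $M^V$. By Proposition~\ref{propExact}, $L\otimes_EQ_\bullet$ is a resolution of $M$ by direct sums of copies of $L$. We have just seen that these are $W_0$-acyclic. So $H_*(W_0,M)$ is the homology of $\C\otimes_EQ_\bullet$, that is $\Tor_*^E(\C,M^V)=H_*(\pg,M^V)$.
\end{proof}

We need two more known results.
\begin{itemize}
\item[(H)] An irreducible Coxeter group of finite rank which is neither finite nor affine contains a nonabelian free group, and so has exponential growth (de la Harpe \cite{Ha}).
\item[(PL)] Suppose that the matrix is untwisted affine, and that $V$ is the reflection representation of the underlying finite Weyl group, with translations acting trivially. Then $E$ is isomorphic, as a graded algebra, to the homology of the affine Grassmannian with degrees halved (Peterson, Lam \cite[Section 5]{Lam}, where left and right are exchanged). By Bott's theorem this is a polynomial algebra, whose generators have as degrees the exponents of the finite Weyl group.
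\end{itemize}

\begin{theorem}\label{thmLie}
\begin{enumerate}
\item Suppose that $W_0$ is tame, with infinite components of ranks $k_1,\dots,k_m$. Then $\pg$ is abelian, of dimension $|S_0|-\dim\mathrm{span}(\beta_s)_{s\in S_0}+\sum_j(k_j-2)$.
\item If $W_0$ is not tame, then $\pg$ is infinite dimensional.
\item Abelian subalgebras of $\pg$ have dimension at most $\dim V$.
\item If $W_0$ is virtually free, then $\pg$ is a free Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each component $(W_j,S_j)$, let $V_j$ be the span of the $\beta_s^\vee$, $s\in S_j$. Let $V'=\sum_jV_j$. The algebra $L$ is the tensor product of the corresponding algebras for the $W_j$, and $V_j$ acts only on the factor of index $j$. Hence
\[E\subset E(W_0,V')=\bigotimes_jE(W_j,V_j).\]
By Lemma~\ref{lemDim}, $E(W_j,V_j)=\C$ if $W_j$ is finite, or if $S_j=\{s,t\}$ with $\beta_s(\beta_t^\vee)\beta_t(\beta_s^\vee)>4$.

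In the remaining cases the matrix of $W_j$ is of affine type. The algebra $E(W_j,V_j)$ does not change when we replace $(\beta_s,\beta_s^\vee)$ by $(c_s\beta_s,c_s^{-1}\beta_s^\vee)$ with $c_s\in\C^*$, nor when we divide $V_j$ by the common kernel of the $\beta_s$. Two symmetrizable matrices with the same products $a_{s,t}a_{t,s}$ differ by such a rescaling. So these operations bring us to the situation of (PL).

Thus $E(W_0,V')$ is a polynomial algebra, and $\pg$ is abelian. An irreducible finite Weyl group of rank $k_j-1$ has exactly $k_j-2$ exponents larger than $1$. So $E(W_0,V')$ has $\sum_j(k_j-2)$ generators of degree at least $2$. The coalgebra $L$ is the same for $V$ and for $V'$. By Proposition~\ref{propHopf}, the two Lie algebras therefore agree in degrees at least $2$, and $\dim\pg_{\geq2}=\sum_j(k_j-2)$. The same proposition gives $\dim\pg_1$.

(2) If $S_0$ is infinite, then $\pg_1$ is infinite dimensional. If $S_0$ is finite and $\pg$ is finite dimensional, then $W_0$ has polynomial growth by \eqref{eqHilb}, so it is tame by (H).

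(3) Let $\mathfrak a\subset\pg$ be abelian of finite dimension $k$. By Shapiro's lemma, $H_k(\pg,E\otimes_{U(\mathfrak a)}\C)=H_k(\mathfrak a,\C)\neq0$. Propositions~\ref{propExact} and~\ref{propHomology} give $k\leq\dim V$.

(4) A virtually free group has no $H_2$ with coefficients in a complex representation. The same two propositions give $H_2(\pg,\C)=0$, and a positively graded Lie algebra with this property is free.
\end{proof}

\section{Study of $I_\tau$}\label{secMain}

For $\tau\in T_\C$, we apply Section~\ref{secNil} to $V=Y\otimes\C$, to $W_0=\Wta$ and to the pairs $(\beta,\beta^\vee)$, $\beta\in\Pi_\tau$. We write $\pg_\tau$ for the resulting Lie algebra. The group $R_\tau$ acts on $V$ and permutes $\Pi_\tau$, so it acts on $\NC$, on the Hopf algebra $E$ and on $\pg_\tau$. The hypothesis of Lemma~\ref{lemDim}~(2) holds: take $\lambda$ with $\alpha_s(\lambda)=1$ for all $s\in S$.

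After comparing $\DC_\tau$ with $\NC$, we determine in turn the endomorphisms, the irreducible quotients and the submodules of $I_\tau$. We write $\EC_\tau=\End(I_\tau)$.

\subsection{Passage to the nil-Hecke ring}

\begin{lemma}\label{lemGraded}
Let $\tau\in\VC$. The $\DC_\tau$-modules on which $\mg_\tau$ acts locally nilpotently are the same as the $\NC$-modules on which $V$ acts locally nilpotently. Under this identification, the vectors killed by $\mg_\tau$ are those killed by $V$, and $\DC_\tau/\DC_\tau\mg_\tau=L$, compatibly with the action of $R_\tau$.
\end{lemma}

\begin{proof}
Let $\widehat P$ be the completion of $P$ at $VP$. The map $Z^\lambda\mapsto\tau(\lambda)\exp(\lambda)$ is $W_\tau$-equivariant and identifies $\widehat P$ with the completion of $\OC_\tau$. For $\beta\in\Pi_\tau$ it sends $d_\beta$ into $\beta^\vee\widehat P^\times$, because $d_\beta$ has simple roots. Hence $\DC_\tau$ and $\NC$ are both subrings of
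\[\widehat\NC=\bigoplus_v\delta_v\widehat P=\bigoplus_vD_v\widehat P,\]
and $\DC_\tau/\DC_\tau\mg_\tau^k=\widehat\NC/\widehat\NC V^k=\NC/\NC V^k$ for all $k$.

Let $M$ be a module over one of the two subrings, as in the statement. For $\hat h\in\widehat\NC$ and $x\in M$, set $\hat hx=hx$, where $h$ lies in that subring and $h\equiv\hat h$ modulo $\widehat\NC V^k$, with $k$ large. By \eqref{eqNil}, $V^{k+n}\delta_v\subset\NC V^k$ if $v$ has length $n$ in $\Wta$. So products can be approximated by products, and we obtain an action of $\widehat\NC$. It is the only one extending the given action. The lemma follows.
\end{proof}

For $\tau\in\VC$, let $\CC_\tau$ be the category of weighted $\HC$-modules $M$ such that $M(\tau,\gen)$ belongs to $\CC$. It is closed under submodules, quotients and direct sums.

\begin{proposition}\label{propProj}
Let $\tau\in\VC$. The functor $M\mapsto M(\tau)$ is exact on $\CC_\tau$, and $I_{\tau'}\in\CC_\tau$ for all $\tau'\in\VC\cap W\tau$.
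\end{proposition}

\begin{proof}
Exactness follows from Proposition~\ref{propExact}. By Proposition~\ref{propBasis}~(3) and Lemma~\ref{lemGraded}, $I_{\tau'}(\tau,\gen)$ is a direct sum of copies of $L$.
\end{proof}

\subsection{The algebra $\End(I_\tau)$}

\begin{theorem}\label{thmEnd}
If $\tau\in\VC$, then $\End(I_\tau)\simeq U(\pg_\tau)\rtimes_\nu R_\tau$.
\end{theorem}

\begin{proof}
The opposite algebra of $\EC_\tau$ is $I_\tau(\tau)$, with the product $(h\vb_\tau)\cdot y=hy$, where $h\in\HC_{\tau,\tau}$. By Proposition~\ref{propBasis}~(3) and Lemma~\ref{lemGraded},
\[I_\tau(\tau)=\bigoplus_{r\in R_\tau}E\,e_r,\qquad\text{where }e_r=f_{r,\tau}\vb_\tau.\]
By Proposition~\ref{propBasis}~(2), $(xe_r)\cdot(ye_{r'})=x\,r(y)f_{r,\tau}f_{r',\tau}\vb_\tau$. By \eqref{eqff}, the vector $f_{r,\tau}f_{r',\tau}\vb_\tau$ equals $e_{rr'}$ if $\Sigma_\tau(r')\subset\Sigma_\tau(rr')$, and $0$ otherwise.

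Now $\Sigma_\tau(rr')$ is the symmetric difference of $\Sigma_\tau(r')$ and $r'^{-1}\Sigma_\tau(r)$. So this inclusion holds exactly when $\nu(rr')=\nu(r)+\nu(r')$, and the product is given by \eqref{eqProduct}. Finally $\nu(r^{-1})=\nu(r)$. Hence the antipode of $E$ and $e_r\mapsto e_{r^{-1}}$ define an anti-automorphism of this algebra.
\end{proof}

\subsection{Irreducible representations having the weight $\tau$}

For a right ideal $\jg$ of $\EC_\tau$, put $\jg(I_\tau)=\sum_{\phi\in\jg}\phi(I_\tau)$.

\begin{theorem}\label{thmIrr}
Let $\tau\in\VC$.
\begin{enumerate}
\item For every right ideal $\jg$, one has $\jg_{\jg(I_\tau)}=\jg$.
\item The map $M\mapsto\jg_M$ is a bijection from the maximal submodules of $I_\tau$ to the maximal right ideals of $\EC_\tau$.
\item The map $N\mapsto N(\tau)$ is a bijection from the classes of irreducible $\HC$-modules having the weight $\tau$ to the classes of simple right $\EC_\tau$-modules.
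\item For such an $N$, one has $\dim N(\tau,\gen)=|\Wta|\dim N(\tau)$, and the fibre of $\Xi$ over $N$ is in bijection with the set of lines of $N(\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{propProj} to the surjection $\bigoplus_{\phi\in\jg}I_\tau\to\jg(I_\tau)$. It shows that the $\tau$-weight space of $\jg(I_\tau)$ is $\sum_{\phi\in\jg}\phi\,\EC_\tau\vb_\tau=\jg\vb_\tau$.

(2) and (3). Let $N$ be irreducible and let $x\in N(\tau)$ be nonzero. The morphism $I_\tau\to N$ defined by $x$ is onto. So $N\in\CC_\tau$, and $N(\tau)=x\EC_\tau$ by exactness. Hence $N(\tau)$ is simple. In particular, if $M$ is a maximal submodule, then $\EC_\tau/\jg_M=(I_\tau/M)(\tau)$ is simple and $\jg_M$ is maximal.

Conversely, let $\jg$ be a maximal right ideal. Let $M_\jg$ be the sum of all the submodules $M$ with $\jg_M\subset\jg$. By exactness and (1), $\jg_{M_\jg}=\jg$. The ideal of a strictly larger submodule is strictly larger, so such a submodule contains $\vb_\tau$. Thus $M_\jg$ is maximal, and it is the only maximal submodule with ideal $\jg$. This proves (2) and the surjectivity in (3).

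Suppose that $N(\tau)\simeq N'(\tau)$, and choose corresponding nonzero vectors. They have the same annihilator $\jg$, so both surjections $I_\tau\to N$ and $I_\tau\to N'$ have kernel $M_\jg$. Hence $N\simeq N'$.

(4) The dimension is given by Lemma~\ref{lemDim}~(2). By (2) and (3), the fibre is the set of annihilators of nonzero vectors of $N(\tau)$. Two such vectors have the same annihilator if and only if an automorphism of $N(\tau)$ maps one to the other. Since $N(\tau)$ is simple of at most countable dimension over $\C$, its automorphisms are scalars.
\end{proof}

\subsection{Submodules of $I_\tau$}

\begin{theorem}\label{thmSub}
Suppose that $W_\tau$ fixes $\Psi_\tau$ pointwise. To a submodule $M$ of $I_\tau$, attach the map
\[\Sigma_\tau(w)\longmapsto\{\phi\in\EC_\tau\mid\phi(f_{w,\tau}\vb_\tau)\in M\}.\]
This defines an isomorphism of ordered sets from the submodules of $I_\tau$ to the increasing maps from $\PC_\tau$ to the set of right ideals of $\EC_\tau$. If $N$ is irreducible and has the weight $\tau$, then its set of weights is $\Omega=\{w\tau\mid\Sigma_\tau(w)=\emptyset\}$, and $\dim N=|\Omega||\Wta|\dim N(\tau)$.
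\end{theorem}

\begin{proof}
The hypothesis holds for every element of $W\tau$, so $W\tau\subset\VC$. Write $A=\HC_{\tau,\tau}$, $G=I_\tau(\tau,\gen)=A/A\mg_\tau$ and $f_w=f_{w,\tau}$.

We first show that $X\mapsto\{\phi\mid\phi(\vb_\tau)\in X\}$ is an order isomorphism from the $A$-submodules of $G$ to the right ideals of $\EC_\tau$. It is onto by Theorem~\ref{thmIrr}~(1). By Proposition~\ref{propExact}, $(X/AX^V)^V=0$. Hence $X=AX^V$ is recovered from its ideal.

For $y\in W_\tau$, the hypothesis gives $f_y=y$, $f_{wy}=f_wy$ and $\Sigma_\tau(wy)=\Sigma_\tau(w)$. So $W_\tau\subset A^\times$, and Proposition~\ref{propBasis} yields
\[A=\bigoplus_{r\in R_\tau}r\DC_\tau,\qquad\HC_{w\tau,\tau}=f_wA,\qquad\HC_{w\tau,w\tau}=wAw^{-1}.\]
The last two equalities are obtained first for $w\in W^\tau$, and then for all $w$ by Lemma~\ref{lemCosets}. By \eqref{eqGen}, $x\mapsto f_wx$ is therefore a bijection from $G$ to $I_\tau(w\tau,\gen)$. Applying the second equality to $u\tau$, we also get
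\[\HC_{w\tau,u\tau}=f_{wu^{-1},u\tau}\,uAu^{-1}.\]

For $\alpha\in\Psi_\tau$, the element $n_\alpha\in\mg_\tau$ is $W_\tau$-invariant. So it is central in $A$ and kills $G$. By \eqref{eqff}, for $h\in A$ and $x\in G$,
\[(f_{wu^{-1},u\tau}\,uhu^{-1})(f_ux)=\begin{cases}f_w(hx)&\text{if }\Sigma_\tau(u)\subset\Sigma_\tau(w),\\0&\text{otherwise.}\end{cases}\]
Let $M$ be a submodule. This formula shows that the spaces $X_w=\{x\in G\mid f_wx\in M\}$ are $A$-submodules, and that $X_u\subset X_w$ whenever $\Sigma_\tau(u)\subset\Sigma_\tau(w)$. They determine $M$. Conversely, let $(X_w)$ be a family with these two properties. Then $f_wX_w$ depends only on $w\tau$, and the formula shows that $\sum_wf_wX_w$ is a submodule. Since $\phi(f_w\vb_\tau)=f_w\phi(\vb_\tau)$, the first assertion follows.

The poset $\PC_\tau$ has the least element $\emptyset$. A maximal submodule thus corresponds to a map whose value is a maximal right ideal at $\emptyset$, and $\EC_\tau$ elsewhere. For the quotient $N$, the space $N(w\tau,\gen)$ has the same dimension as $N(\tau,\gen)$ if $\Sigma_\tau(w)=\emptyset$, and is zero otherwise. We conclude by Theorem~\ref{thmIrr}~(4).
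\end{proof}

\begin{corollary}\label{corU}
Theorem~\ref{thm1} holds.
\end{corollary}

\begin{proof}
For $\tau\in\UC$ we have $\PC_\tau=\{\emptyset\}$, $\nu=0$ and $\Omega=W\tau$. So points (1) to (4) follow from Theorems~\ref{thmLie}, \ref{thmEnd}, \ref{thmIrr} and~\ref{thmSub}.

By Theorem~\ref{thmIrr}~(4), $\Xi$ is injective if and only if all simple $\EC_\tau$-modules have dimension $1$. In that case the maximal right ideals are kernels of characters, hence two-sided, and (4) gives the dimension in (c). Conversely, a two-sided maximal right ideal $\jg$ is the annihilator of every nonzero vector of $\EC_\tau/\jg$, so the corresponding fibre of $\Xi$ is a point. This proves (c), and shows that $\Xi$ is injective when $\EC_\tau$ is commutative.

Suppose now that all simple modules have dimension $1$. Commutators then lie in the Jacobson radical of $\EC_\tau\simeq E\rtimes R_\tau$. This radical is nil, as it is for every algebra of countable dimension over an uncountable field \cite{Am}. For $x,y\in E$ and $r\in R_\tau$, the elements $[x,y]$ and $r(x)-x=[rx,r^{-1}]$ lie in the domain $E$, so they vanish. If $g$ is a commutator in the group $R_\tau$, then $g-1$ is nilpotent in the reduced ring $\C[\langle g\rangle]$, so $g=1$. Thus $\EC_\tau$ is commutative.
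\end{proof}

\subsection{The irreducibility criterion}

\begin{theorem}\label{thmKato}
Let $\tau\in T_\C$. Then $I_\tau$ is irreducible if and only if $\tau\in\UC$, $R_\tau=\{1\}$ and $\pg_\tau=0$. The last condition is equivalent to condition (3) of Theorem~\ref{thm2}.
\end{theorem}

\begin{proof}
The necessity of $\tau\in\UC$ is due to H\'ebert \cite{H1}; we recall the argument, to cover all parameters. Suppose that $I_\tau$ is irreducible and $\Psi_\tau\neq\emptyset$. Take an element of minimal length with nonempty $\Sigma_\tau$, and write it $sw$ with $s\in S$ and $\ell(w)<\ell(sw)$. Then $\Sigma_\tau(w)=\emptyset$. By \eqref{eqff}, $f_{w,\tau}$ and $f_{w^{-1},w\tau}$ define inverse isomorphisms between $I_{w\tau}$ and $I_\tau$. Replacing $\tau$ by $w\tau$, we may assume that $\alpha_s$ or $-\alpha_s$ lies in $\Psi_\tau$.

Then $d_s$ vanishes neither at $\tau$ nor at $s\tau$. Since $sn_s=B_sd_s+n_s$, the vectors $f_{s,\tau}\vb_\tau$ and $f_{s,s\tau}\vb_{s\tau}$ are nonzero. They define nonzero morphisms $\psi:I_{s\tau}\to I_\tau$ and $\psi':I_\tau\to I_{s\tau}$. By irreducibility, $\psi$ is onto and $\psi'$ is injective. But $\psi'\circ\psi=0$ by \eqref{eqff}, a contradiction.

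Let now $\tau\in\UC$. By Theorem~\ref{thm1}, $I_\tau$ is irreducible if and only if $U(\pg_\tau)\rtimes R_\tau$ has no nonzero proper right ideal. Considering the augmentation ideal, we see that this means $\pg_\tau=0$ and $R_\tau=\{1\}$. The last sentence follows from Theorem~\ref{thmLie}~(1) and~(2).
\end{proof}

\subsection{Examples}

We work in the split case. The trivial character $\one$ lies in $\UC$ and satisfies $W_{(\one)}=W$ and $R_\one=\{1\}$. For this character, \cite[Conjecture 5.16]{H2} says that $I_\one(\one)=\C\vb_\one$.

\begin{example}\label{exSL3}
Let $S=\{0,1,2\}$ and $a_{s,t}=-1$ for $s\ne t$. This is the matrix of affine $\mathrm{SL}_3$. Write $\vb=\vb_\one$ and
\[x=\big([B_0,B_1]+[B_1,B_2]+[B_2,B_0]\big)\vb.\]
As $[B_s,B_t]=q(H_{st}-H_{ts})$, we have $x\neq0$. We check that $x\in I_\one(\one)$, using only \eqref{eqBL}.

Let $\lambda\in Y$ be such that $m_s=\alpha_s(\lambda)\geq0$ for all $s$. Such elements generate $Y$. Put $\nabla_s(\theta)=({}^s\theta-\theta)\zeta_s$, so that $\theta B_s=B_s\,{}^s\theta+\nabla_s(\theta)$. Then
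\[\nabla_s(Z^\lambda)=\sum_{j=0}^{m_s-1}\big(qZ^{\lambda-(j+1)\alpha_s^\vee}-Z^{\lambda-j\alpha_s^\vee}\big),\]
whose value at $\one$ is $(q-1)m_s$. For $t\ne s$ we have $\alpha_t(\lambda-j\alpha_s^\vee)=m_t+j$. So the value of $\nabla_t\nabla_s(Z^\lambda)$ at $\one$ is $(q-1)^2m_sm_t+g(m_s)$, where $g(m)=(q-1)\sum_{j=0}^{m-1}(q(j+1)-j)$. Applying \eqref{eqBL} twice gives
\[(Z^\lambda-1)B_sB_t\vb=(q-1)\big((m_s+m_t)B_s+m_sB_t\big)\vb+\big((q-1)^2m_sm_t+g(m_s)\big)\vb.\]
Therefore
\[(Z^\lambda-1)[B_s,B_t]\vb=y_s-y_t,\qquad\text{where }y_s=\big((q-1)m_sB_s+g(m_s)\big)\vb.\]
Summing over the three pairs gives $Z^\lambda x=x$.

It follows that $\HC x=\HC_Wx$. This submodule is contained in $(\ker\chi)\vb$, where $\chi$ is the character $H_s\mapsto\sqrt q$ of $\HC_W$. So it does not contain $\vb$, and $I_\one$ is reducible. By Theorem~\ref{thm1}, $\End(I_\one)$ is a polynomial ring in one variable. For an affine matrix of size $k$, it is a polynomial ring in $k-2$ variables.
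\end{example}

\begin{example}
Suppose that $k=|S|\geq3$ and $a_{s,t}a_{t,s}\geq4$ for all $s\ne t$. Then $W$ is a free product of $k$ groups of order $2$, so it is virtually free. By Theorem~\ref{thm1}, $\End(I_\one)$ is a free associative algebra (compare \cite{ZG}). By \eqref{eqHilb}, the series $g(t)$ counting its generators satisfies
\[1-g(t)=\frac1{E(t)}=C(t)\,\frac{1-(k-1)t}{1+t}.\]
By Lemma~\ref{lemDim}~(2), the right side has a pole at $t=1$, so there are infinitely many generators. Thus every finitely generated $\C$-algebra is a quotient of $\End(I_\one)$, where (b) predicts $\End(I_\one)=\C$. In particular, every positive integer occurs as $\dim N(\one)$ for some irreducible $N$, and $\Xi$ is not injective although $R_\one$ is trivial.
\end{example}

\begin{example}
Take affine $\mathrm{SL}_3$ again, with $Y=\Z\alpha_1^\vee\oplus\Z\alpha_2^\vee\oplus\Z c\oplus\Z d$ and null root $\delta$, in the usual notation. Let $\tau(c)=1$, $\tau(\alpha_1^\vee)=q$ and $\tau(\alpha_2^\vee)=q^2$. Then $\Pta=\emptyset$ and $\Psi_\tau=\alpha_1+\Z\delta$. The restriction of $\tau$ to the finite coroot lattice is regular, so $W_\tau$ consists of the translations $t_\mu$ with $\tau(\mu)=1$. Hence $R_\tau=W_\tau$ is generated by $r=t_{2\alpha_1^\vee-\alpha_2^\vee}$, and $\nu(r^j)=5|j|$. This character lies in $\VC$, but it is neither regular nor in $\UC$. By Theorem~\ref{thm3}, $\End(I_\tau)\simeq\C[x,y]/(xy)$. The irreducible representations having the weight $\tau$ are thus parametrized by two lines meeting in a point.
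\end{example}

\end{document}
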